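\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\num}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Linking and genus for the LdG model]{Torus-like solutions for the Landau-de Gennes model: stable equilibria, linking and genus}
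\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau-de Gennes energy in three-dimensional domains with Dirichlet data. Dipasquale, Millot and Pisante proved that, in the Lyuksyutov regime, minimizers have topologically nontrivial biaxiality sets if the domain is simply connected and the datum has odd degree. We extend their theorem to all stable equilibria, all domains, and all data whose leading eigenline is defined on the boundary but has no continuous extension. The range of parameters now includes the vanishing elasticity limit at a fixed low temperature. The conclusion is stronger too: linking occurs between the uniaxial sets themselves, and every level of biaxiality is covered. We then estimate the genus of the biaxial surfaces of minimizers. For small elastic constant it is at least the number of point defects of the Oseen-Frank limit, and its average over levels away from the vacuum is at most a universal multiple of that number.
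\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The molecules of a nematic liquid crystal tend to share a common direction, and the walls of the container may force this alignment to break down somewhere. In the Landau-de Gennes (LdG) theory the material can respond by melting into the isotropic phase, or by becoming biaxial. At low temperature the second response is expected, and a point defect should open into a ring surrounded by biaxial tori. A weak form of this picture was proved for energy minimizers, without any symmetry assumption, by Dipasquale, Millot and Pisante \cite[Theorem 1.6]{DMP1}. Our first objective is to weaken the assumptions of that theorem and to strengthen its conclusions (Theorem \ref{thm:top}). The second is to estimate the genus of the biaxial surfaces (Theorem \ref{thm:genus}), a problem raised in the same paper. We begin with the setting, for which we follow \cite{DMP1}.
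\vskip5pt

Let $\cS\simeq\R^5$ be the space of symmetric traceless $3\times3$ matrices with the product $P:Q=\tr(PQ)$, and let $\bbS^4$ be its unit sphere. The \emph{signed biaxiality} of $Q\neq0$ is
\[ \widetilde\beta(Q):=\sqrt6\,\frac{\tr(Q^3)}{|Q|^3}\in[-1,1]\,. \]
It equals $1$ exactly when the smallest eigenvalue is double, and $-1$ exactly when the largest is. We identify $\RP$ with $\bbS^4\cap\{\widetilde\beta=1\}$ through $\R v\mapsto\sqrt{3/2}\,(v\otimes v-\frac13I)$, $v\in\bbS^2$. On $\bbS^4$ one has $\widetilde\beta=\cos3\theta$, where $\theta\in[0,\pi/3]$ is the geodesic distance to $\RP$.

Throughout, $\Omega\subset\R^3$ is a bounded connected open set of class $C^3$, and $Q_{\rm b}\in C^{1,1}(\partial\Omega;\bbS^4)$. For $\lambda\geq0$ and $\mu>0$ the reduced LdG energy is
\[ \cF_{\lambda,\mu}(Q):=\int_\Omega e(Q)\,dx\,,\qquad e(Q):=\frac12|\nabla Q|^2+\lambda W(Q)+\frac\mu4(1-|Q|^2)^2\,, \]
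where $W$ is the quartic polynomial
\begin{equation}\label{W}
W(Q)=\frac{|Q|^3}{3\sqrt6}\big(1-\widetilde\beta(Q)\big)+\frac{(3|Q|^2+2|Q|+1)(|Q|-1)^2}{12\sqrt6}\,.
\end{equation}
In particular, $W$ is comparable to $\dist^2(\cdot,\RP)$ on $\{|Q|\leq1\}$. Both $\lambda$ and $\mu$ are inversely proportional to the elastic constant. The ratio $\mu/\lambda$ depends only on the reduced temperature, and it is large when that temperature is low. We allow $\mu=\infty$, meaning that the last term is dropped and the Lyuksyutov constraint $|Q|=1$ is imposed.

\begin{definition}
An \emph{equilibrium} is a critical point of $\cF_{\lambda,\mu}$ which belongs to $C^1(\Ob)$ and equals $Q_{\rm b}$ on $\partial\Omega$. It is \emph{stable} if the second variation is nonnegative, see \eqref{stab}.
\end{definition}

For $\mu<\infty$ the $C^1$ regularity is automatic, and for $\mu=\infty$ it holds for minimizers. Equilibria are analytic in $\Omega$ and satisfy $|Q|\leq1$. For these facts see \cite[Theorem 1.2, Lemmas 4.1 and 4.2]{DMP1}. Every minimizer is thus a stable equilibrium.

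The data enter our first result through a single length $r_0=r_0(\Omega,Q_{\rm b})>0$. We choose it so that the following holds for each $x_0\in\partial\Omega$, after a rotation. In $B_1$, the set $r_0^{-1}(\Omega-x_0)$ is the supergraph of a function $\phi$ with $\|\phi\|_{C^3}\leq1$, and the map $y\mapsto Q_{\rm b}(x_0+r_0(y,\phi(y)))-Q_{\rm b}(x_0)$ has $C^{1,1}$ norm at most $1$.

\begin{theorem}\label{thm:est}
There is a universal constant $C_0$ with the following property. Set
\[ \mu_*(\lambda):=C_0(\lambda+r_0^{-2})\,. \]
For all $\lambda\geq0$ and $\mu\in(0,\infty]$, every stable equilibrium satisfies
\[ |\nabla Q|^2\leq\mu_*(\lambda)\quad\text{and}\quad 1-|Q|^2\leq\frac{\mu_*(\lambda)}{\mu}\qquad\text{in }\Ob\,. \]
In particular, if $\mu>\mu_*(\lambda)$, then stable equilibria do not vanish anywhere.
\end{theorem}

For minimizers, melting was excluded along low-temperature limits in \cite{CoLa,HMP}, and for fixed $\lambda$ and $\mu$ above an unspecified threshold in \cite[Theorem 1.3]{DMP1}. In the latter case Fu, Wang and Wang \cite{FWW} recently obtained the rate $1-|Q|=O(\mu^{-1})$. These results come from limits in which $\mu/\lambda\to\infty$. Theorem \ref{thm:est} needs neither minimality nor an energy bound, and its threshold is affine in $\lambda$ with a universal slope. It therefore applies to the vanishing elasticity limit of \cite{MaZa}, where $\lambda\to\infty$ with $\mu/\lambda$ fixed, as soon as $\mu/\lambda>C_0$. It also shows that for $\mu>\mu_*(\lambda)$ \emph{every} equilibrium with an isotropic point is unstable. For the radial hedgehog, instability results of this kind are in \cite{INSZ} and \cite[Theorem 4.8]{DMP1}.

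The proof rests on a Liouville theorem for stable solutions in $\R^3$ and in a half-space. Testing stability with conformal vector fields of the sphere is a classical device, see \cite{SU3,HoWa,LiWa,Li} for harmonic maps and \cite{KaSt} for their Ginzburg-Landau approximation. We use the conformal fields that vanish to second order at one point of $\bbS^4$. They are compatible with a constant Dirichlet datum, and they yield a Caccioppoli inequality up to the boundary.
\vskip5pt

We turn to topology. By Theorem \ref{thm:est}, stable equilibria with $\mu>\mu_*(\lambda)$ satisfy
\[ (HP_0)\qquad Q\in C^1(\Ob;\cS\setminus\{0\})\cap C^\omega(\Omega;\cS)\,. \]
For such a map we put $\beta:=\widetilde\beta\circ Q$ and consider the compact subsets of $\Ob$
\[ \cU_\pm:=\{\beta=\pm1\}\,,\qquad K_t:=\{\beta\geq t\}\cup\partial\Omega\,. \]
The eigenline of the largest eigenvalue is a continuous map $V_{\max}:\Ob\setminus\cU_-\to\RP$. We call it \emph{orientable} on a set if it has a continuous lifting to $\bbS^2$ there. We make two assumptions on the boundary datum:
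\begin{align*}
(HP_1)\qquad&\bar\beta:=\min_{\partial\Omega}\beta>-1\,,\\
(HP_*)\qquad&V_{\max}|_{\partial\Omega}\text{ has no continuous extension }\Ob\to\RP\,.
\end{align*}
Note that $K_t=\{\beta\geq t\}$ for $t\leq\bar\beta$.

In \cite{DMP1}, $(HP_*)$ is replaced by the stronger requirement that $\Omega$ be simply connected and the total degree of $V_{\max}$ be odd. Given $(HP_1)$, condition $(HP_*)$ is necessary and sufficient for all continuous $\bbS^4$-valued extensions of $Q_{\rm b}$ to have $\cU_-\neq\emptyset$. On a connected boundary it holds for every nonzero degree, hence for the homeotropic (normal) anchoring unless $\partial\Omega$ is a torus; see Remark \ref{rem:HP}.

As in \cite{DMP1}, two disjoint compact sets $A,B\subset\Ob$ are \emph{mutually linked} if neither is contractible in the complement of the other in $\Ob$. Our main result is the following.

\begin{theorem}\label{thm:top}
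Assume $(HP_1)$ and $(HP_*)$. Let $\lambda\geq0$ and $\mu_*(\lambda)<\mu\leq\infty$, and let $Q$ be a stable equilibrium. Then:
\begin{itemize}
\item[1)] $\cU_-$ contains a loop which is not contractible in $\Ob\setminus\cU_+$, and $V_{\max}$ is not orientable on $\cU_+\cup\partial\Omega$.
\item[2)] Each of the sets $\{\beta\leq t\}$, $-1\leq t<1$, and $K_t$, $-1<t<1$, contains a noncontractible loop. For all $-1\leq t_1<t_2\leq1$, the set $\{\beta\leq t_1\}$ is not contractible in $\Ob\setminus\{\beta\geq t_2\}$, and if $t_1<\bar\beta$ it is mutually linked with $K_{t_2}$. In particular, if $\bar\beta=1$, then $\cU_-$ and $\cU_+$ are mutually linked.
\item[3)] The critical values of $\beta$ in $[-1,\bar\beta)$ can accumulate only at $\bar\beta$. For each regular value $t\in(-1,\bar\beta)$, the surface $\{\beta=t\}$ has a component of positive genus.
\item[4)] Suppose moreover that $V_{\max}$ is orientable on $\partial\Omega$. Then $\cU_+\cap\Omega\neq\emptyset$, and for each $t\in(-1,1)$ some loop in $\cU_-$ and some loop in $K_t$ have odd linking number. If $t\in(-1,1)$ is a regular value of $\beta$ and of $\beta|_{\partial\Omega}$, then $\{\beta=t\}$ has a component which is neither a sphere nor a disc.
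\end{itemize}
\end{theorem}

In \cite[Theorem 1.6]{DMP1}, linking is obtained when $t_2<\bar\beta$ and $(t_1,t_2)$ contains no critical value, and $\cU_+$ is treated when $\bar\beta=1$ and $Q$ is analytic up to the boundary. The levels $t\in(\bar\beta,1)$ are left there as an open question. Claims 2) and 4) answer it. Proposition \ref{prop:ex} shows that the answer has to take this form: at such a level, even for a minimizer, $\{\beta\geq t\}$ can be a ball and $\{\beta=t\}$ an annulus.

All the topological claims follow from 1). Its second half develops an observation of \cite{DMP1}, namely that the leading eigenvector has degree zero on a biaxial sphere. Its first half comes from obstruction theory. A related link between Euler class and linking is known in band theory for generic eigenvalue crossings \cite{AKKY,TiBz}. No genericity is assumed here.
\vskip5pt

For the last result, let $\partial\Omega$ be smooth and let
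\begin{equation}\label{uniax}
Q_{\rm b}=\sqrt{3/2}\,\big(v_{\rm b}\otimes v_{\rm b}-\tfrac13I\big)\,,\qquad v_{\rm b}\in C^\infty(\partial\Omega;\bbS^2)\,.
\end{equation}
For a regular value $t\in(-1,1)$, we write $\num(t)$ for the number of components of the closed surface $\{\beta=t\}$ and $\gen(t)$ for the sum of their genera. As $\lambda\to\infty$, minimizers subconverge in $W^{1,2}$ to a minimizing harmonic map $Q_\infty:\Omega\to\RP$, the Oseen-Frank limit. It is smooth in $\Ob$ except at finitely many interior points \cite{SU1,SU2}.

\begin{theorem}\label{thm:genus}
Assume \eqref{uniax} and let $T\in(-1,1)$. Minimizers of $\cF_{\lambda,\mu}$ with $2\mu_*(\lambda)\leq\mu\leq\infty$ have the following properties.
\begin{itemize}
\item[1)] $\int_{-1}^T(\num+\gen)\,dt\leq C(T,\Omega,Q_{\rm b})$, uniformly in $\lambda$ and $\mu$.
\item[2)] There are constants $R_T$ and $C_T$, depending only on $T$, such that the following holds. Let $\lambda_n\to\infty$, let $Q_n\to Q_\infty$ be corresponding minimizers, and let $a_1,\dots,a_k$ be the singular points of $Q_\infty$. For $n$ large, $\{\beta_n\leq T\}$ is contained in $k$ disjoint balls of radius $R_T/\sqrt{\lambda_n}$ whose centres tend to the points $a_j$. The conclusions of Theorem \ref{thm:top} hold in each ball, and
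\[ \gen_n(t)\geq k\ \text{ for all regular }t\in(-1,T]\,,\qquad \int_{-1}^T(\num_n+\gen_n)\,dt\leq C_T\,k\,. \]
\end{itemize}
\end{theorem}

The mean genus is thus comparable to the number of point defects, with constants independent of the domain, the datum and the temperature. We know of no earlier upper bound that is uniform in the parameters. Averaging Betti numbers over levels is an idea found in \cite{Yo,PoSo}. We use a scale-invariant inequality of that type, derived from the total curvature bound of \cite{ChLa}. The localization in balls of radius $O(\lambda^{-1/2})$ is due to Geng and Zarnescu \cite{GeZa} for fixed $\mu/\lambda$, following Millot and Pisante \cite{MiPi}. We adapt their argument to make it uniform in $\mu/\lambda$.

\begin{remark}
For the nematic droplet, that is a ball with radial anchoring, one has $k=1$ by \cite{BCL}. Here each biaxial surface is conjectured to be a single torus of revolution \cite{DMP1}. We do not prove this conjecture, and our constants are not explicit. Tori of revolution have been obtained in axially symmetric classes \cite{Yu,DMP2}. For the droplet with $\lambda=0$ and $\mu=\infty$, Di Fratta, Slastikov and Zarnescu \cite{DSZ} have just given a computer-assisted proof that minimizers are axially symmetric. That result is more precise than ours for those parameters, and we do not use it.
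\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable solutions: a tool box}

This section collects the identities satisfied by equilibria and proves the Liouville theorem behind Theorem \ref{thm:est}.

\subsection{Equations and monotonicity formula}
Write $m:=1-|Q|^2\geq0$. An equilibrium solves
\begin{equation}\label{EL}
-\Delta Q+\lambda\nabla W(Q)=pQ\,,
\end{equation}
where $p=\mu m$ if $\mu<\infty$, and $p$ is a Lagrange multiplier if $\mu=\infty$. In both cases the last term of $e(Q)$ equals $\frac14pm$, and multiplying \eqref{EL} by $Q$ gives
\begin{equation}\label{eqm}
-\tfrac12\Delta m+|Q|^2p=|\nabla Q|^2+\lambda\,Q:\nabla W(Q)\,.
\end{equation}
Stability means that
\begin{equation}\label{stab}
\int|\nabla\Phi|^2-p|\Phi|^2+2\mu(Q:\Phi)^2+\lambda D^2W(Q)\Phi:\Phi\,dx\geq0
\end{equation}
for all compactly supported Lipschitz maps $\Phi$ with values in $\cS$. If $\mu=\infty$, we require $Q:\Phi=0$ and omit the third term. By a cut-off argument, \eqref{stab} extends to Lipschitz maps with bounded support which vanish on the boundary.

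The tensor $e(Q)\delta_{ij}-\partial_iQ:\partial_jQ$ is divergence free. Testing it with the radial field centred at $x$, one finds that $\Theta(x,r):=r^{-1}\int_{B_r(x)\cap\Omega}e(Q)$ satisfies
\begin{equation}\label{mono}
\frac{d}{dr}\Theta(x,r)=\frac1r\int_{\partial B_r(x)\cap\Omega}|\partial_rQ|^2+\frac2{r^2}\int_{B_r(x)\cap\Omega}\Big(\lambda W(Q)+\frac{pm}4\Big)
\end{equation}
when $B_r(x)\subset\Omega$. The same holds when $x$ lies on a flat boundary on which $Q$ is constant, since the boundary terms vanish. Finally, $y\mapsto Q(x+ry)$ is a solution with $(r^2\lambda,r^2\mu,r^2p)$ in place of $(\lambda,\mu,p)$, and this rescaling preserves stability and minimality.

\subsection{A Caccioppoli inequality up to the boundary}
In the rest of this section $\lambda=0$, $\mu\in(0,\infty]$, and $D$ is either $\R^3$ or $\{x_3>0\}$. We consider a stable solution $U\in C^1(\overline D)\cap C^\infty(D)$ of \eqref{EL} with $|U|\leq1$, so that $p\geq0$. In the half-space we assume that $U$ equals a constant $N\in\bbS^4$ on $\partial D$. In $\R^3$ the point $N\in\bbS^4$ is arbitrary.

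\begin{lemma}\label{lem:cacc}
Let $q:=\frac12|U-N|^2$ and $\psi:=q-\frac12q^2+\frac18m$. For every $\eta\in C_c^\infty(\R^3)$,
\begin{gather}
\int_D\eta^2\big(q^2|\nabla U|^2+|\nabla q|^2+pmq\big)\leq4\int_Dq^2|\nabla\eta|^2\,,\label{S1}\\
\int_D\eta^2e(U)\leq\int_D4q^2|\nabla\eta|^2+\psi\,\Delta(\eta^2)\,.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: identities.} Set $Z:=U-N$. Then $Z:N=-q-\frac m2$ and $Z:U=q-\frac m2$. From $-\Delta U=pU$ we get
\begin{equation}\label{laps}
\begin{aligned}
\Delta q&=|\nabla U|^2-pq+\tfrac12pm\,,\\
\tfrac12\Delta(q^2)&=q|\nabla U|^2-pq^2+\tfrac12pmq+|\nabla q|^2\,,\\
\tfrac12\Delta m&=p-pm-|\nabla U|^2\,.
\end{aligned}
\end{equation}

\emph{Step 2: proof of \eqref{S1}.} Let $E_0=N,E_1,\dots,E_4$ be an orthonormal basis of $\cS$. We denote components by subscripts and put
\[ Y_a:=qE_a-Z_aZ\,. \]
Then $|Y_a|=q$, and $Y_a:U=\frac12mZ_a$ for $a\geq1$. Hence $\eta Y_1,\dots,\eta Y_4$ are admissible in \eqref{stab}, also when $\mu=\infty$. When $\mu<\infty$ we have $2\mu\sum_{a\geq1}(Y_a:U)^2\leq pmq$.

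With $\xi:=\partial_iU$ we have $\partial_iY_a=[(Z:\xi)E_a-\xi_aZ]-Z_a\xi$, and the bracket is orthogonal to $\xi$. It follows that
\[ \sum_{a=0}^4|\partial_iY_a|^2=4q|\xi|^2+3(\partial_iq)^2\,,\qquad|\partial_iY_0|^2\geq Z_0^2|\xi|^2\geq q^2|\xi|^2\,. \]
Summing \eqref{stab} over $a=1,\dots,4$, we obtain
\begin{multline*}
0\leq\int_D4q^2|\nabla\eta|^2+2\nabla(\eta^2)\cdot\nabla(q^2)\\
+\int_D\eta^2\big[(4q-q^2)|\nabla U|^2+3|\nabla q|^2-4pq^2+pmq\big]\,.
\end{multline*}
Since $q$ and $\nabla q$ vanish on $\partial D$, the second term integrates to $-2\int_D\eta^2\Delta(q^2)$. Inserting \eqref{laps} gives \eqref{S1}.

\emph{Step 3: proof of \eqref{S2}.} By \eqref{laps},
\begin{multline*}
q^2|\nabla U|^2+|\nabla q|^2+pmq+\Delta\psi\\
=e(U)+\big(q-\tfrac12\big)^2\big(|\nabla U|^2+p\big)+\tfrac12pmq\geq e(U)\,.
\end{multline*}
On $\partial D$ we have $\psi=0$, and the outer normal derivative is $\partial_\nu\psi=\frac18\partial_\nu m\leq0$, because $m\geq0$ vanishes there. Hence $\int_D\eta^2\Delta\psi\leq\int_D\psi\Delta(\eta^2)$, and \eqref{S2} follows from \eqref{S1}.
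\end{proof}

\subsection{The Liouville property}

\begin{proposition}\label{prop:liou}
Every map $U$ as above is constant.
\end{proposition}

\begin{proof}
Since $q^2+|\psi|\leq C|U-N|$, inequality \eqref{S2} gives
\begin{equation}\label{growth}
\Theta(0,R)\leq\frac C{R^3}\int_{B_{2R}\cap D}|U-N|\,dx\qquad\text{for all }R>0\,.
\end{equation}
Thus the nondecreasing function $\Theta(0,\cdot)$ is bounded. Along some $R_j\to\infty$, the maps $U_j:=U(R_j\,\cdot)$ converge on bounded subsets of $D$, weakly in $W^{1,2}$ and strongly in $L^2$, to a map $U_\infty$. The bound on the potential energy forces $|U_\infty|=1$, and \eqref{mono} forces $\partial_rU_\infty=0$. The equations ${\rm div}(U_a\nabla U_b-U_b\nabla U_a)=0$ pass to the limit. So $U_\infty(x)=\omega(x/|x|)$, where $\omega\in W^{1,2}(\bbS^2\cap D;\bbS^4)$ is weakly harmonic. We claim that $\omega$ is constant.

In the half-space, $\omega=N$ on the equator. Then $\omega$ is smooth up to the boundary \cite{He,Qing}, and $\omega\equiv N$ by Lemaire's theorem that a harmonic map from a disc with constant boundary value is constant \cite{Le}.

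In $\R^3$, we average \eqref{S1} over $N\in\bbS^4$. The mean of $q^2$ is $\frac14(1+|U|^2)^2+\frac15|U|^2$, which along $U_j$ is bounded and tends to $6/5$ locally in measure. By lower semicontinuity,
\[ \int_{\R^3}\eta^2|\nabla U_\infty|^2\leq4\int_{\R^3}|\nabla\eta|^2\,. \]
The infimum of $\int|\nabla\eta|^2/\int\eta^2|x|^{-2}$ over radial functions is the Hardy constant $1/4$, whence $\int_{\bbS^2}|\nabla\omega|^2\leq4\pi$. On the other hand $\omega$ is smooth \cite{He}. If it were nonconstant, it would be a conformal branched minimal immersion. Its area would be at least $4\pi$ by the Gauss equation and Gauss-Bonnet, so that $\int_{\bbS^2}|\nabla\omega|^2\geq8\pi$. This proves the claim, and we now choose $N:=\omega$.

In both cases \eqref{growth} gives $\Theta(0,R_j)\to0$. By monotonicity, $\Theta(0,\cdot)\equiv0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
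\section{Stable equilibria in the Lyuksyutov regime}

We prove Theorem \ref{thm:est} by blowing up at a maximum point of the gradient. Compactness comes from a bound on $p$ which does not involve $\mu$.

\subsection{An a priori estimate}

\begin{lemma}\label{lem:p}
Every equilibrium satisfies $|p|\leq C(\|\nabla Q\|_{L^\infty(\Omega)}^2+\lambda)$, with $C$ universal.
\end{lemma}

\begin{proof}
Set $L^2:=\|\nabla Q\|_{L^\infty}^2+\lambda$. For $\mu=\infty$ the claim follows at once from \eqref{eqm}. Let $\mu<\infty$. If $|Q|>1/2$ everywhere, it suffices to evaluate \eqref{eqm} at an interior maximum point of $m$.

Otherwise $|Q(x_0)|=1/2$ at some point $x_0$. Let $r:=1/(4L)$. The ball $B_r(x_0)$ is compactly contained in $\Omega$, and on it $|Q-Q(x_0)|\leq1/4$. Thus $m\geq7/16$ and $Q:Q(x_0)\geq1/8$ there. Multiplying \eqref{EL} by $Q(x_0)$ and integrating over the ball gives $\mu r^3\leq C(Lr^2+\lambda r^3)$. Hence $0\leq p\leq\mu\leq CL^2$.
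\end{proof}

\subsection{Absence of isotropic melting}

\begin{proof}[Proof of Theorem \ref{thm:est}]
We prove the slightly stronger estimate
\begin{equation}\label{mainest}
|\nabla Q|^2+|p|\leq C_0(\lambda+r_0^{-2})\,.
\end{equation}
By Lemma \ref{lem:p} it is enough to bound the gradient. Suppose that no universal constant works. Then there are domains, data, parameters and stable equilibria $Q_n$ such that
\[ L_n:=\max|\nabla Q_n|=|\nabla Q_n(x_n)|\quad\text{satisfies}\quad\frac{L_n^2}{\lambda_n+r_{0,n}^{-2}}\to\infty\,. \]
The maps $U_n(y):=Q_n(x_n+y/L_n)$ are stable equilibria with parameters $\tilde\lambda_n\to0$ and, along a subsequence, $\tilde\mu_n\to\tilde\mu\in[0,\infty]$. They satisfy $|\nabla U_n|\leq1=|\nabla U_n(0)|$. By Lemma \ref{lem:p} their multipliers $p_n$ are uniformly bounded, and so are the Laplacians $\Delta U_n$.

Since $L_nr_{0,n}\to\infty$, the rescaled domains subconverge locally in $C^2$ to a set $D$ which is $\R^3$ or a half-space. In the second case the rescaled data converge locally in $C^{1,1}$ to a constant $N\in\bbS^4$. The $W^{2,s}$ estimates \cite[Theorems 9.11 and 9.13]{GT} bound $U_n$ locally in $C^{1,1/2}$, up to the boundary. We obtain a limit $U\in C^1(\overline D)$ with
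\[ |U|\leq1\,,\qquad|\nabla U(0)|=1\,,\qquad-\Delta U=pU\ \text{ in }D\,,\qquad U=N\ \text{ on }\partial D\,, \]
where $p$ is the weak-$*$ limit of $p_n$.

If $\tilde\mu=0$, then $U$ is bounded and harmonic. It is therefore constant, after odd reflection of $U-N$ in the half-space case. If $0<\tilde\mu<\infty$, then $p=\tilde\mu(1-|U|^2)$ and \eqref{stab} passes to the limit. If $\tilde\mu=\infty$, then $|U|=1$ because $p_n$ is bounded, and hence $p=|\nabla U|^2$. Given a test field $\Phi$ orthogonal to $U$ and compactly supported in $D$, the fields $\Phi-|U_n|^{-2}(U_n:\Phi)U_n$ are orthogonal to $U_n$ and converge to $\Phi$ in $W^{1,2}$. So \eqref{stab} again passes to the limit.

In the last two cases $U$ is smooth in $D$ by elliptic regularity, and constant by Proposition \ref{prop:liou}. In all cases this contradicts $|\nabla U(0)|=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
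\section{Topology of stable equilibria}\label{sec:top}

Here we prove the conclusions of Theorem \ref{thm:top} for every map satisfying $(HP_0)$, $(HP_1)$ and $(HP_*)$. Neither the equation nor the normalization $|Q|=1$ on $\partial\Omega$ is used. An example closes the section.

\subsection{Obstructions carried by the uniaxial sets}

\begin{lemma}\label{lem:glue}
Let $K\subset\R^3$ be compact. A real line bundle over $K$ which is trivial over $\partial K$ is trivial.
\end{lemma}

\begin{proof}
Let $B$ be a closed ball containing $K$. Glue the bundle along $\partial K$ to the trivial bundle over $B\setminus\inte K$. The result is a line bundle over $B$, which must be trivial.
\end{proof}

\begin{remark}\label{rem:HP}
Suppose that $V_{\max}$ has a lifting on $\partial\Omega$, with degrees $d_i$ on the boundary components. By Lemma \ref{lem:glue}, any extension to $\Ob$ has a lifting too. By Hopf's theorem, a map $\partial\Omega\to\bbS^2$ extends to $\Ob$ if and only if its total degree is zero. Hence
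\[ (HP_*)\quad\Longleftrightarrow\quad\textstyle\sum_i\pm d_i\neq0\ \text{ for every choice of signs}\,. \]
For homeotropic anchoring, $|d_i|=|1-g_i|$ with $g_i$ the genus of the $i$-th component.

In general, $Q_{\rm b}$ is homotopic to $V_{\max}$ in $\bbS^4\cap\{\widetilde\beta>-1\}$ by normalized linear interpolation. So if $(HP_*)$ fails, then $Q_{\rm b}$ has a continuous $\bbS^4$-valued extension with $\cU_-=\emptyset$.
\end{remark}

\begin{proposition}\label{prop:obs}
Let $Q\in C^0(\Ob;\cS\setminus\{0\})$ satisfy $(HP_1)$ and $(HP_*)$. Then
\begin{itemize}
\item[(i)] $V_{\max}$ is not orientable on $K_1=\cU_+\cup\partial\Omega$;
\item[(ii)] every neighbourhood of $\cU_-$ in $\Omega\setminus\cU_+$ contains a loop which is not contractible in $\Ob\setminus\cU_+$.
\end{itemize}
\end{proposition}

\begin{proof}
On the open set $M:=\Omega\setminus\cU_+$ the smallest eigenvalue is simple. Call $V_{\min}$ its eigenline. By a \emph{block} we mean a compact smooth $3$-manifold $A\subset M$, not necessarily connected, with $\cU_-\subset\inte A$. Every compact subset of $M$ lies in the interior of a block.

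\emph{Step 1: proof of (i).} A lifting $v$ over $K_1$ would extend to a relatively open neighbourhood $O$ of $K_1$ in $\Ob\setminus\cU_-$. Choose a block $A$ with $\Ob\setminus O\subset\inte A$, and let $\Sigma$ be a component of $\partial A$. On the double cover of $\Sigma$ that orients $V_{\min}$, there is a unit vector field orthogonal to $v$. On this cover $v$ is therefore homotopic to $-v$, and so has degree zero. Hence $\deg(v,\Sigma)=0$.

As $v$ is continuous on $\Ob\setminus\inte A$, we deduce that $\deg(v,\partial\Omega)=0$. By Hopf's theorem $v|_{\partial\Omega}$ extends to $\Ob$, against $(HP_*)$.

\emph{Step 2: proof of (ii).} Let $\mathcal C\to M$ be the circle bundle whose fibre at $x$ is the set of lines in the plane $V_{\min}(x)^\perp$. Let $\mathcal Z$ be the local system formed by the fundamental groups of the fibres. The field $V_{\max}$ is a section of $\mathcal C$ over $M\setminus\cU_-$.

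The circle has no higher homotopy groups. Hence, for a block $A$, the only obstruction to extending $V_{\max}|_{\partial A}$ to a section over $A$ is the primary one \cite[Part III]{St},
\[ o_A\in H^2(A,\partial A;\mathcal Z)\simeq H_1(A;\mathcal Z)\,, \]
where the isomorphism is Poincar\'e-Lefschetz duality. If $o_A=0$, such a section together with $V_{\max}$ on $\Ob\setminus A$ contradicts $(HP_*)$. So $o_A\neq0$ for every block. Moreover, if $A'$ is a block with $A\subset\inte A'$, the section is already defined on $A'\setminus\inte A$. By naturality, $o_{A'}$ is then the image of $o_A$ under $H_1(A;\mathcal Z)\to H_1(A';\mathcal Z)$.

Take a block $A$ inside the given neighbourhood, and suppose that all its loops are contractible in $M$. Then $\mathcal Z$ is constant over $A$, and $o_A$ is an integer combination of finitely many loops. These bound singular discs in a larger block $A'$. A local system over a disc is constant, so $o_{A'}=0$, a contradiction.

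Thus some loop of $A$ is not contractible in $M$. Since $M$ is the interior of the manifold with boundary $\Ob\setminus\cU_+$, the inclusion is a homotopy equivalence, and (ii) follows.
\end{proof}

\subsection{Linking at all levels}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Theorem \ref{thm:est}, $(HP_0)$ holds.

\emph{Step 1: claim 1).} The set $\cU_-$ is a compact analytic subset of $\Omega$. By \cite{Lo} it is a finite subcomplex of a triangulation of $\Omega$, hence a deformation retract of a neighbourhood contained in $\Omega\setminus\cU_+$. The claim now follows from Proposition \ref{prop:obs}. We call $\gamma_-\subset\cU_-$ the resulting loop.

\emph{Step 2: claim 2).} Each set $\{\beta\leq t\}$ with $-1\leq t<1$ contains $\gamma_-$ and lies in $\Ob\setminus\cU_+$. The complements of $\{\beta\geq t_2\}$ and of $K_{t_2}$ also lie in $\Ob\setminus\cU_+$. This gives all the assertions on sublevel sets. Next, if $K_{t_2}$ were contractible in $\Ob\setminus\cU_-$, then $V_{\max}$ would be null-homotopic on $K_{t_2}\supset K_1$, hence orientable there. This contradicts 1), and mutual linking follows.

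It remains to find a loop in $K_t$ for $-1<t<1$. Fix $t'\in(t,1)$, and let $O$ be the union of $\{\beta>t'\}$ with a thin relatively open collar of $\partial\Omega$. It is a manifold containing $K_1$, so by 1) it contains a loop $\gamma$ along which $V_{\max}$ reverses orientation. Let $\pi:\Ob\to\Ob$ be a continuous map, uniformly close to the identity, which collapses the collar onto $\partial\Omega$. If the collar is thin enough, then $\pi(O)\subset K_t$, and $V_{\max}\circ\pi$ is uniformly close, hence homotopic, to $V_{\max}$ on $O$. Therefore
\begin{equation}\label{revloop}
V_{\max}\text{ reverses orientation along the loop }\pi\circ\gamma\subset K_t\,,
\end{equation}
and this loop is not contractible in $K_t$. (If $\partial\Omega$ is analytic and $Q\in C^\omega(\Ob)$, then $K_1$ is a polyhedron by \cite{Lo}, and 1) gives such a loop for $t=1$ as well.)

\emph{Step 3: claim 3).} For $t<\bar\beta$ the set $\{\beta\leq t\}$ is compact in $\Omega$, and an analytic function has finitely many critical values on a compact set \cite{SoSo}. Let $t\in(-1,\bar\beta)$ be regular. A smooth bounded connected domain of $\R^3$ whose boundary consists of spheres is simply connected, see \cite[Lemma 5.1]{DMP1}. Hence the component of $\{\beta\leq t\}$ containing $\gamma_-$ has a boundary component of positive genus.

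\emph{Step 4: claim 4).} The field $V_{\max}$ is orientable on $\partial\Omega$ but not on $K_1$, so $\cU_+\cap\Omega\neq\emptyset$.

Let $w\in H^1(\Ob\setminus\cU_-;\Z_2)$ be the first Stiefel-Whitney class of $V_{\max}$. The Mayer-Vietoris sequence of $\R^3=\Ob\cup(\R^3\setminus\cU_-)$ and Alexander duality give
\[ w=\alpha+{\rm lk}(\,\cdot\,,c)\pmod 2\,, \]
where $\alpha\in H^1(\Ob;\Z_2)$ and $c$ is a finite sum of loops in $\cU_-$. Suppose that every loop in $K_t$ has even linking number with $c$. Then $\alpha=w=0$ on $\partial\Omega$, and $\alpha=0$ by Lemma \ref{lem:glue}. So $w$ vanishes on every loop of $K_t$, against \eqref{revloop}.

Finally, under the regularity assumption, $\Sigma:=\{\beta=t\}$ is a compact surface with boundary $\Sigma\cap\partial\Omega$. Suppose that it consists of spheres and discs. These are simply connected and have empty or connected boundary, so a lifting of $V_{\max}$ over $\partial\Omega$ extends to $\partial\Omega\cup\Sigma\supset\partial K_t$. By Lemma \ref{lem:glue}, $V_{\max}$ is then orientable on $K_t$, against 1).
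\end{proof}

\subsection{Sharpness}
The next example shows that $\partial\Omega$ cannot be omitted from $K_t$ and that claim 3) does not extend to all $t>\bar\beta$. It also shows that, for fixed $\lambda$, a large degree does not force a large genus.

\begin{proposition}\label{prop:ex}
Let $\lambda\geq0$ and let $d\geq1$ be an integer. There are an ellipsoid $\Omega$ and an analytic datum of degree $\pm d$ satisfying $(HP_1)$, for which $\cF_{\lambda,\infty}$ has a unique minimizer, with the following properties. The set $\cU_-$ is a circle, and $\{\beta=t\}$ is a single torus for $t>-1$ close to $-1$. The set $\{\beta\geq\frac12\}$ is a topological ball, and $\{\beta=\frac12\}$ is an annulus.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Regard $f:=(x_1+ix_2)^d$ as a horizontal vector, set $s:=|f|^2$, and let $P$ be the normalized traceless part of
\[ f\otimes f+e_3\otimes e_3+x_3(f\otimes e_3+e_3\otimes f)\,. \]
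Consider \eqref{EL} with $p:=|\nabla Q|^2+\lambda Q:\nabla W(Q)$. By the Cauchy-Kovalevskaya theorem, it has an analytic solution $Q$ near the disc $\{x_3=0,\ s\leq3/2\}$ with the same Cauchy data as $P$. Thus $Q=P+O(x_3^2)$. By \eqref{eqm}, $m$ solves $-\Delta m=2pm$ with zero Cauchy data, so $|Q|=1$.

Let $\Omega$ be the ellipsoid with this equatorial disc and a small vertical semi-axis $h$, and let $Q_{\rm b}:=Q|_{\partial\Omega}$. An $\bbS^4$-valued competitor $Q+\Phi$ satisfies $Q:\Phi=-\frac12|\Phi|^2$. Hence \eqref{EL} gives
\[ \cF_{\lambda,\infty}(Q+\Phi)-\cF_{\lambda,\infty}(Q)\geq\int_\Omega\tfrac12|\nabla\Phi|^2-C|\Phi|^2\,dx\,, \]
with $C$ independent of $h$. By Poincar\'e's inequality, $Q$ is the unique minimizer for $h$ small.

\emph{Step 2: degree and low levels.} Let $\Gamma:=\{x_3=0,\ s=1\}$ and $\zeta:=s-1+2ix_3\sqrt s$. The gap between the two largest eigenvalues of $P$ is comparable to $|\zeta|$, hence to $\dist(\cdot,\Gamma)\geq|x_3|$. For $h$ small the same is true of all convex combinations of $P$ and $Q$. So $\cU_-=\Gamma$, and $P$ and $Q$ have the same degree on $\partial\Omega$.

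A leading eigenvector of $P$ is $\cos\vartheta\,f/|f|+\sin\vartheta\,e_3$ with $2\vartheta=\arg\zeta$. Along a meridian of $\partial\Omega$ the angle $\vartheta$ runs from $\pi/2$ to $-\pi/2$, so the degree is $\pm d$. Moreover, $1+\beta$ is comparable to the square of the gap, hence to $\dist^2(\cdot,\Gamma)$. By the Morse-Bott lemma, the levels close to $-1$ are single tori.

\emph{Step 3: the level $1/2$.} On the disc,
\[ \beta=\frac{(1+s)(1-2s)(2-s)}{2(1-s+s^2)^{3/2}}\,,\qquad\frac{d\beta}{ds}=\frac{27s(s-1)}{4(1-s+s^2)^{5/2}}\,. \]
Thus $\{\beta\geq\frac12\}$ meets it in a smaller concentric disc, on whose edge the radial derivative of $\beta$ is nonzero. For $h$ small, the implicit function theorem shows that $\{\beta\geq\frac12\}$ is a solid cylinder with lateral surface $\{\beta=\frac12\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Genus of the biaxial surfaces}

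This section contains the proof of Theorem \ref{thm:genus}. We assume \eqref{uniax} and $\mu\geq2\mu_*(\lambda)$, so that stable equilibria satisfy $|Q|^2\geq1/2$. We first bound the genus by the volume of a sublevel set of $\beta$, and then estimate this volume for minimizers.

\subsection{Genus and volume}

\begin{lemma}\label{lem:curv}
Let $f\in C_c^\infty(\R^3)$. For a regular value $s\neq0$, let $\num_f(s)$ and $\gen_f(s)$ be the number of components and the total genus of $\{f=s\}$. Then
\[ 8\pi\int_\R(\num_f+\gen_f)\,ds\leq\int_{\R^3}|\nabla\Delta f|\,dx\,. \]
\end{lemma}

\begin{proof}
Let $X:=\nabla f$ and $u_\delta:=(|X|^2+\delta^2)^{1/2}$. Then
\[ \Delta u_\delta=\frac{X\cdot\Delta X}{u_\delta}+\frac{|\nabla X|^2-|\nabla u_\delta|^2}{u_\delta}\,, \]
and the left side has zero integral. The last term is nonnegative. As $\delta\to0$ it tends to $|X||\nabla\xi|^2$ on $\{X\neq0\}$, where $\xi:=X/|X|$. By Fatou's lemma and the coarea formula,
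\[ \int_\R\int_{\{f=s\}}|\nabla\xi|^2\,d\mathcal H^2\,ds\leq\int_{\R^3}|\nabla\Delta f|\,dx\,. \]
On a regular level, $\xi$ is the unit normal, so $|\nabla\xi|^2\geq2|\kappa|$ with $\kappa$ the Gauss curvature. On a component of genus $g$ one has $\int\kappa^+\geq4\pi$ and $\int\kappa=4\pi(1-g)$. Hence $\int|\kappa|\geq4\pi(1+g)$, as in \cite{ChLa}, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:vol}
For $T\in(-1,1)$, every stable equilibrium satisfies
\[ \int_{-1}^T(\num+\gen)\,dt\leq C(T)\,(\lambda+r_0^{-2})^{3/2}\,\Big|\Big\{\beta\leq\frac{3+T}4\Big\}\Big|\,. \]
\end{proposition}

\begin{proof}
\emph{Step 1: third derivatives.} Let $\ell:=(\lambda+r_0^{-2})^{-1/2}$. We claim that, if $r\leq\ell$ and $B_{2r}(x)\subset\Omega$, then
\begin{equation}\label{third}
\int_{B_r(x)}|\nabla\Delta Q|+|\nabla Q||\nabla^2Q|+|\nabla Q|^3\leq C
\end{equation}
with $C$ universal. The integral is scale invariant. By \eqref{mainest} we may therefore work in $B_2$, with $\lambda$, $|p|$ and $|\nabla Q|$ universally bounded. Then \eqref{EL} bounds $\nabla^2Q$ in $L^2(B_{3/2})$, so the right side $H$ of \eqref{eqm} is bounded in $W^{1,1}(B_{3/2})$. By \eqref{EL} again, it remains to bound $\nabla p$ in $L^1(B_1)$.

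If $\mu=\infty$, then $p=H$. Otherwise we differentiate \eqref{eqm}. Since $\partial_ip=\mu\,\partial_im$, Kato's inequality gives
\[ -\tfrac12\Delta|\partial_im|+|Q|^2|\partial_ip|\leq|\partial_iH|+|p||\partial_im| \]
in the sense of distributions. We test with a cut-off function and use $|\partial_im|\leq C$ and $|Q|^2\geq1/2$. This proves \eqref{third}.

\emph{Step 2: covering.} Let $T':=(1+T)/2$. Choose a smooth nondecreasing $\chi$ with $\chi'=1$ on $[-1,T]$ and $\chi=0$ on $[T',1]$. Then $f:=\chi\circ\beta\in C_c^\infty(\Omega)$, and $\{f=\chi(t)\}=\{\beta=t\}$ for $t<T$. By the chain rule, $|\nabla\Delta f|$ is at most $C(T)$ times the integrand in \eqref{third}.

We have $|\nabla\beta|\leq C/\ell$, and $\beta=1$ on $\partial\Omega$. So for a suitable $r=c(T)\ell\leq\ell$, the condition $\beta(x)\leq T'$ implies $B_{2r}(x)\subset\Omega\cap\{\beta\leq(3+T)/4\}$. A maximal $r$-separated subset of $\{\beta\leq T'\}$ thus has at most $Cr^{-3}|\{\beta\leq(3+T)/4\}|$ points. The balls of radius $r$ around them cover the support of $f$. We conclude by \eqref{third} and Lemma \ref{lem:curv}.
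\end{proof}

\subsection{Compactness of blow-ups and size of the cores}
We recall the following facts on locally minimizing harmonic maps from three-dimensional domains into $\RP$. On balls they lift to $\bbS^2$-valued minimizers $v$, with $|\nabla Q|^2=3|\nabla v|^2$ \cite{BaZa}. Their singular points are isolated \cite{SU1}. At each of them the tangent maps of $v$ are $x/|x|$ up to an isometry \cite{BCL}. In particular, a singular point has degree $\pm1$ and density $\lim_{r\to0}\Theta=12\pi$.

We call $Q$ a \emph{controlled minimizer} in an open set if it minimizes $\cF_{\lambda,\mu}$ under compactly supported perturbations, for some $\lambda>0$ and $\mu\in(0,\infty]$, and
\[ \tfrac12\leq|Q|^2\leq1\,,\qquad|\nabla Q|^2\leq2C_0\lambda\,. \]
This notion is scale invariant. By Theorem \ref{thm:est}, the minimizers in Theorem \ref{thm:genus} are controlled when $\lambda\geq r_0^{-2}$.

Write $\eps:=\lambda^{-1/2}$. The gradient bound, \eqref{W} and \eqref{mono} provide $c_T,\theta_T\in(0,1)$ such that $\beta(x)\leq T$ implies
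\begin{equation}\label{clear}
\begin{gathered}
\beta\leq\frac{1+T}2\ \text{ on }B_{c_T\eps}(x)\,,\qquad\lambda\int_{B_{c_T\eps}(x)}W(Q)\geq\theta_T\eps\,,\\
\Theta(x,r)\geq\theta_T\ \text{ for }r\geq c_T\eps\,,
\end{gathered}
\end{equation}
as long as these balls lie in the domain.

\begin{lemma}\label{lem:comp}
Let $Q_n$ be controlled minimizers in $B_{r_n}$, with $r_n\to\infty$, $\lambda_n\to\infty$ and $\sup_n\Theta_n(0,r_n)<\infty$. Then a subsequence converges in $W^{1,2}_{\rm loc}$ to a locally minimizing harmonic map $P:\R^3\to\RP$, and $e(Q_n)\to\frac12|\nabla P|^2$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
By \eqref{mono} the energies are locally bounded. A subsequence thus converges weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to an $\RP$-valued map $P$.

\emph{Step 1: most spheres avoid $\{\beta_n\leq0\}$.} Fix $R>0$, on which constants may depend, and let $\sigma_n:=\lambda_nW(Q_n)\,dx$. For $x\in B_{R+1}$, formula \eqref{mono} gives $\int_{\eps_n}^{1/5}r^{-2}\sigma_n(B_{5r}(x))\,dr\leq C$. So there is $r_x\in(\eps_n,1/5)$ with
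\[ \sigma_n(B_{5r_x}(x))\leq Cr_x/|\log\eps_n|\,. \]
If $\beta_n(x)\leq1/2$, then $r_x\leq C\int_{B_{r_x}(x)}e(Q_n)$ by \eqref{clear}. Vitali's covering lemma yields
\[ \sigma_n\big(\{\beta_n\leq\tfrac12\}\cap B_{R+1}\big)\leq C/|\log\eps_n|\,. \]
By \eqref{clear} with $T=0$, the set $\{\beta_n\leq0\}\cap B_R$ is then covered by at most $C/(\eps_n|\log\eps_n|)$ balls of radius $2\eps_n$. Hence the radii $\rho<R$ for which $\partial B_\rho$ meets $\{\beta_n\leq0\}$ form a set of measure at most $C/|\log\eps_n|$.

By the Borel-Cantelli and Fatou lemmas, we can find an arbitrarily large $\rho$ and a further subsequence such that
\[ \beta_n>0\ \text{ on }\partial B_\rho\,,\qquad\int_{\partial B_\rho}e(Q_n)\leq C\,,\qquad Q_n\to P\ \text{ in }L^2(\partial B_\rho)\,. \]

\emph{Step 2: comparison maps.} Near the compact set $\{\frac12\leq|Q|^2\leq1,\ \widetilde\beta\geq0\}$, the leading eigenline defines a smooth map $\Pi$ into $\RP\subset\bbS^4$, with $Q:\Pi(Q)>0$. For $Q$ in this set and $s\in[0,1]$, put
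\[ G_s(Q):=\big((1-s)|Q|+s\big)\frac{(1-s)Q+s\Pi(Q)}{|(1-s)Q+s\Pi(Q)|}\,. \]
This is a smooth homotopy from the identity to $\Pi$ which fixes $\RP$. Since $W$ is comparable to $\dist^2(\cdot,\RP)$, it satisfies
\[ |Q|\leq|G_s(Q)|\leq1\,,\qquad W(G_s(Q))+|\partial_sG_s(Q)|^2\leq CW(Q)\,. \]
In the shell $\rho-\eps_n\leq|x|\leq\rho$ we use the map $G_{(\rho-|x|)/\eps_n}(Q_n(\rho x/|x|))$. It is $\bbS^4$-valued if $\mu_n=\infty$. Whatever $\mu_n$ is, its energy is at most $C\eps_n\int_{\partial B_\rho}e(Q_n)\to0$.

The maps $\Pi(Q_n)$ are bounded in $W^{1,2}(\partial B_\rho;\RP)$ and converge to $P$ in $L^2(\partial B_\rho)$. Luckhaus' lemma \cite{Lu}, followed by projection onto $\RP$, joins them to $P|_{\partial B_\rho}$ across a second shell whose width and energy tend to zero. We fill the remaining ball with a dilation of any $P'\in W^{1,2}(B_\rho;\RP)$ having the same trace as $P$. By minimality,
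\[ \limsup_n\int_{B_\rho}e(Q_n)\leq\frac12\int_{B_\rho}|\nabla P'|^2\,. \]
Together with lower semicontinuity, this shows that $P$ is minimizing in $B_\rho$. The choice $P'=P$ gives the stated convergences there. A diagonal argument completes the proof.
\end{proof}

\begin{lemma}\label{lem:core}
For $T\in(-1,1)$ there are $R_T>0$ and $\delta_T\in(0,1)$ with the following property. Let $Q$ be a controlled minimizer in $B_r(x)$ with $\Theta(x,r)\leq12\pi+\delta_T$. If $|y-x|\leq\delta_Tr$ and $\beta(x),\beta(y)\leq T$, then $|y-x|<R_T/\sqrt\lambda$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $R_T=n$ and $\delta_T=1/n$, and rescale so that $x=0$ and $|y_n|=1$. Then $r_n\geq n$ and $\lambda_n\geq n^2$. Lemma \ref{lem:comp} gives a limit $P$ with $\Theta_P(0,r)\leq12\pi$ for all $r$, and we may assume $y_n\to y$. By \eqref{clear}, $P$ has positive density at $0$ and at $y$, so both points are singular. The density at $0$ is then $12\pi$. Hence $\Theta_P(0,\cdot)$ is constant, and $P$ is homogeneous of degree zero. It is therefore singular along the whole ray through $y$, which is impossible.
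\end{proof}

\subsection{Two-sided bounds}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
\emph{Step 1: convergence.} Let $\lambda_n\to\infty$. By \cite{HaLi}, $Q_{\rm b}$ has an extension in $W^{1,2}(\Omega;\RP)$, and every such extension is a competitor for $Q_n$. By lower semicontinuity, a subsequence converges in $W^{1,2}$ to a minimizing harmonic map $Q_\infty$, and $e(Q_n)\to\frac12|\nabla Q_\infty|^2$ in $L^1(\Omega)$.

We need the boundary monotonicity inequality (cf.\ \cite{MaZa,DMP1})
\begin{equation}\label{bdmono}
\Theta_n(z,\rho)\leq\Theta_n(z,r)+Cr\qquad\text{for }z\in\partial\Omega\text{ and small }\rho<r\,,
\end{equation}
with $C$ independent of $n$. To check this independence, note that both potentials vanish on $\partial\Omega$. Testing the divergence-free tensor of Section 2 with a fixed extension of the normal gives $\int_{\partial\Omega}|\nabla Q_n|^2\leq C$. On $\partial\Omega\cap B_r(z)$ we have $|(x-z)\cdot\nu|\leq Cr^2$, and the tangential derivatives of $Q_n$ are bounded. So the boundary term to be added to \eqref{mono} has absolute value at most
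\[ \frac C{r^2}\int_{\partial\Omega\cap B_r(z)}\big(r^2|\nabla Q_n|^2+r|\nabla Q_n|\big)\leq C\,. \]

\emph{Step 2: localization.} Let $y_n\to y$ with $\beta_n(y_n)\leq T$. We claim that $y$ is one of the points $a_j$. If $y\in\Omega$, then \eqref{clear} shows that $Q_\infty$ has positive density at $y$, as required.

Suppose that $y\in\partial\Omega$. Let $z_n$ be a nearest boundary point to $y_n$, and set $d_n:=|y_n-z_n|$. Since $\beta_n(z_n)=1$, the gradient bound gives $d_n\geq c_T\eps_n$. By \eqref{clear} and \eqref{bdmono}, for small $r$ and large $n$,
\[ \theta_T\leq\Theta_n(y_n,d_n)\leq2\Theta_n(z_n,2d_n)\leq2\Theta_n(z_n,r)+Cr\,. \]
Letting $n\to\infty$ and then $r\to0$ contradicts the smoothness of $Q_\infty$ near $\partial\Omega$. This proves the claim. As $T$ is arbitrary, $\beta_n\to1$ locally uniformly in $\Ob\setminus\{a_1,\dots,a_k\}$.

\emph{Step 3: the cores.} It suffices to prove 2) along a subsequence of any given subsequence. Fix $r$ so small that the balls $B_{2r}(a_j)\subset\Omega$ are disjoint and $\Theta_\infty(a_j,r)<12\pi+\delta_T$. By Fubini's theorem we may assume that $Q_n\to Q_\infty$ in $W^{1,2}(\partial B_\rho(a_j))$ for some $\rho<\delta_Tr/2$ and all $j$.

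By Step 2, $\beta_n>0$ on these spheres for $n$ large. With suitable signs, the liftings of $\Pi(Q_n)$ converge there in $W^{1,2}$ to a lifting of $Q_\infty$. By the integral formula for the degree, they have degree $\pm1$ for $n$ large. Hence there are points $x_{j,n}\in B_\rho(a_j)$ with $\beta_n(x_{j,n})=-1$.

Step 2 gives $x_{j,n}\to a_j$, and thus $\Theta_n(x_{j,n},r)\leq12\pi+\delta_T$ for $n$ large. Lemma \ref{lem:core} and Step 2 now yield
\begin{equation}\label{cores}
\{\beta_n\leq T\}\subset\bigcup_{j=1}^kB_{j,n}\,,\qquad B_{j,n}:=B_{R_T/\sqrt{\lambda_n}}(x_{j,n})\,.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{cores}, $V_{\max}$ is continuous on $\overline{B_\rho(a_j)}\setminus B_{j,n}$. So it has degree $\pm1$ on $\partial B_{j,n}$, where $\beta_n>T$. Section \ref{sec:top} therefore applies to $Q_n$ in each ball $B_{j,n}$, with $\bar\beta>T$. In particular, each ball contains a component of $\{\beta_n=t\}$ of positive genus for every regular $t\in(-1,T]$, and $\gen_n(t)\geq k$.

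Next, \eqref{cores} with $(3+T)/4$ in place of $T$ gives
\[ |\{\beta_n\leq(3+T)/4\}|\leq C(T)\,k\,\lambda_n^{-3/2} \]
for $n$ large. Since $\lambda_n+r_0^{-2}\leq2\lambda_n$, Proposition \ref{prop:vol} gives the upper bound in 2).

Finally, suppose that the integral in 1) tends to infinity along some sequence of minimizers. Proposition \ref{prop:vol} forces $\lambda_n\to\infty$. By Step 1 and claim 2), the integral then stays bounded along a subsequence, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
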